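# Exact Exponential Metric Fields and a No-Hair Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observations of compact objects probe gravity beyond the first order, so it matters which exact solutions of General Relativity (GR) a metric template contains. The exponential metric fields $g=e^\Phi\eta+\sinh(\Phi)\Upsilon$, with $\Upsilon^2=-2\Upsilon$, were shown by dos Santos to agree with GR in the first order. In this work we determine, to all orders, those that are stationary, asymptotically flat vacuum fields of positive mass. We assume expansions in rational powers of the radius, but no spatial symmetry. The only spacetime that occurs is Schwarzschild's. It arises from an explicit one-parameter family of pairs $(\Phi,\Upsilon)$, which includes black holes with a regular horizon. Angular momentum and all higher multipoles are excluded. The Kerr metric appears only in a limit where $\Upsilon$ is unbounded.

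## 1. Introduction

Einstein's equations become more tractable when the metric is tied algebraically to a flat metric $\eta$, as in the ansatz of Kerr & Schild (1965). With this aim, dos Santos (2007) proposed the *exponential metric fields*

$$g_{\mu\nu}=e^{\Phi}\eta_{\mu\nu}+\sinh(\Phi)\Upsilon_{\mu\nu},\qquad \Upsilon_{\mu\nu}\Upsilon^{\nu\rho}=-2\Upsilon_\mu{}^\rho, \tag{1}$$

where $\Phi$ is the strength of gravity and $\Upsilon$ is a symmetric tensor of order one. He recovered the Newtonian limit and plane waves in the first order, and obtained deformed versions of the Schwarzschild and Kerr metrics. It remained open whether (1) can describe the vacuum field of an isolated body exactly. The best-known member of the family, the metric of Yilmaz (1958), is not Ricci flat (see Boonserm et al. 2018).

The closest earlier results concern the metric of a moving medium (Gordon 1923). Rosquist (2004) and Giacomelli & Liberati (2017) put the Schwarzschild metric in Gordon form. Up to a constant factor, this is (1) with a constant $\Phi\ne0$, which does not tend to $\eta$. Liberati, Tricella & Visser (2018) found Gordon forms of the Kerr metric to first order in the spin and to first order near the Kerr–Schild form. Every analytic metric is obtained locally from a flat one by rescaling two orthogonal planes with independent factors (Llosa & Soler 2005; Llosa & Carot 2009). In (1) the factors are reciprocal, and the equations are overdetermined.

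We solve the stationary problem. Call a time-independent field *expandable* if its Cartesian components are smooth outside a ball and have an asymptotic expansion $\sum_j a_j(n)r^{-j/N}$ that can be differentiated term by term any number of times. Here $r=|\mathbf x|$, $n=\mathbf x/r$, the $a_j$ are smooth, and $N$ is a positive integer. Two fields *agree to all orders* if their expansions coincide.

**Theorem.** *Let $\Phi=O(1/r)$ and $\Upsilon=O(1)$ be time independent and expandable. Suppose that (1) is Ricci flat outside a ball, with $g_{00}=1-2M/r+o(1/r)$ and $M>0$. Then $\mathrm{Tr}\,\Upsilon$ is $-6$ or $-2$, and $g$ is isometric near infinity to the Schwarzschild metric of mass $M$. After a spatial translation, and possibly the replacement (2), the pair $(\Phi,\Upsilon)$ agrees to all orders with one of the exact solutions (11), in which*

$$\Phi=-2\ln(1+r_0/r),\qquad 0<|r_0|\le M .$$

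*Every such $r_0$ occurs.*

The proof looks for obstructions in the expansion at infinity. Garat & Price (2000) and Valiente Kroon (2004) used obstructions of a similar kind to exclude conformally flat slices of Kerr.

The paper is organized as follows. Sections 2 and 3 reduce the problem to three dimensions. Section 4 gives exact examples. Sections 5 and 6 prove the theorem, and Section 7 concludes. Two calculations are placed in appendices.

We use $G=c=1$ and signature $(+---)$, and we move the indices of $\Upsilon$ with $\eta$. The Euclidean metric is $\delta$. On the unit sphere, $\gamma$, $D$ and $\Delta$ are the metric, the derivative and the Laplacian. The subscripts $n$ and $T$ mark normal and tangential components in an orthonormal frame. We write $z=\cos\theta$ and $P=(3z^2-1)/2$.

## 2. Algebraic terms of the metric field

By (1), $-\Upsilon/2$ is an orthogonal projector. The metric equals $e^{\Phi}\eta$ on its kernel and $e^{-\Phi}\eta$ on its range. Hence $\mathrm{Tr}\,\Upsilon$ is one of the constants $0,-2,\dots,-8$. The replacement

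$$(\Phi,\Upsilon)\to(-\Phi,\,-2\eta-\Upsilon) \tag{2}$$

exchanges the two subspaces and leaves $g$ unchanged. So it suffices to consider the traces $0$, $-4$ and $-6$.

Define $H^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}-\eta^{\mu\nu}$. From dos Santos (2007) we have $g^{\mu\nu}=e^{-\Phi}\eta^{\mu\nu}-\sinh(\Phi)\Upsilon^{\mu\nu}$ and $\sqrt{-g}=\exp[(4+\mathrm{Tr}\,\Upsilon)\Phi/2]$. For the trace $-6$ these give

$$H^{\mu\nu}=(e^{-2\Phi}-1)\left(\eta^{\mu\nu}+\tfrac12\Upsilon^{\mu\nu}\right). \tag{3}$$

The last factor is a projector on a line, so $H$ has rank at most one.

## 3. Strength of gravity in a stationary spacetime

Write

$$ds^2=f\,(dt+A)^2-f^{-1}h_{ij}dx^idx^j,\qquad f=e^{2U},\qquad B=*_h\,dA. \tag{4}$$

The vacuum equations are (Geroch 1971)

$$\mathrm{Ric}(h)=2\,dU\,dU+\tfrac12f^2BB,\qquad \nabla_h^2U=-\tfrac12f^2|B|_h^2,\qquad d(f^2B)=0. \tag{5}$$

We call them the Ricci, potential and twist equations. With $\sqrt h=\sqrt{\det h}$, inversion of (4) gives

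$$H^{ij}=\delta^{ij}-\sqrt h\,h^{ij},\qquad H^{0i}=\sqrt h\,h^{ij}A_j,\qquad H^{00}=\sqrt h\,(f^{-2}-|A|_h^2)-1. \tag{6}$$

Let $S$ be the matrix $H^{ij}$, let $\psi=\mathrm{tr}\,S$, and put $k=\delta-h$.

Suppose that $H$ has rank at most one. At each point $S=\psi\,ee$ for a Euclidean unit vector $e$, and $H^{0i}$ is parallel to $e$. The determinant of the first equation in (6) gives $\sqrt h=1-\psi$. Therefore

$$h=\delta-\psi(\delta-ee),\qquad A=c\,e, \tag{7}$$

for a function $c$, and $e$ is also a unit vector for $h$. The remaining condition $H^{00}\psi=H^{0i}H^{0i}$ becomes

$$c^2=\psi\Lambda,\qquad \Lambda=f^{-2}-(1-\psi)^{-1}. \tag{8}$$

Conversely, (7) and (8) give a tensor $H$ of rank at most one, with $H^{0i}=(1-\psi)c\,e^i$ and $H^{00}=(1-\psi)^2\Lambda$. Since $\sqrt{-g}=\sqrt h/f$, the strength of gravity in (3) is given by $e^\Phi=f/(1-\psi)$.

Three facts will be used repeatedly.

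**(i) Flat perturbations.** Let a symmetric tensor $k$ on $\mathbb R^3\setminus\{0\}$ be homogeneous of degree $-1-w$, with $w\ge0$, and have zero linearized Ricci tensor. In three dimensions its linearized curvature then vanishes. The domain is simply connected, so $k=\mathcal L_\xi\delta$ for some $\xi$.

In Cartesian components $(r\partial_r+w)\xi$ is a Killing vector. For $w>0$ we can therefore subtract a Killing vector and obtain $\xi=r^{-w}(\alpha n+\beta)$, where $\alpha$ is a function and $\beta$ a vector field on the sphere. Then

$$r^{1+w}k_{nn}=-2w\alpha,\qquad r^{1+w}k_{nT}=D\alpha-(w+1)\beta,\qquad r^{1+w}k_{TT}=2\alpha\gamma+\mathcal L_\beta\gamma. \tag{9}$$

For $w=0$, $\xi$ may also contain $\mathbf b\ln r$ with $\mathbf b$ constant. This adds $(\mathbf bn+n\mathbf b)/r$ to $k$.

**(ii) The twist.** Unless $B$ vanishes to all orders, its leading term has zero curl and zero divergence. So it is $\nabla(Yr^{-l-1})$, with $Y$ a spherical harmonic of degree $l$. The flux of $dA$ through a sphere vanishes, so $l\ge1$. Hence $B=O(r^{-3})$, and $B_n$ has the same order as $B$.

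**(iii) The sphere.** The conformal Killing vectors are $Dy+n\times D\tilde y$, where $y$ and $\tilde y$ are harmonics of degree one. Their divergence is $-2y$. In particular, $DD\alpha$ is proportional to $\gamma$ only if $\alpha$ is a constant plus a harmonic of degree one.

## 4. Some Exact Examples

### 4.1 Schwarzschild Metric

Rosquist's construction shifts the Schwarzschild time by a function of the radius. We also shift the radius. Let the area radius be $\bar r=r+r_0$, and let $f_0=1-2M/\bar r$. Then $h=dr^2+f_0\bar r^2d\Omega^2$ has the form (7), with $e=n$ and

$$\psi_0=\frac{2(M-r_0)}{r}+\frac{r_0(2M-r_0)}{r^2},\qquad \Lambda_0=\frac{2(M+r_0)r^2+3r_0^2r+r_0^3}{\bar r(\bar r-2M)^2}. \tag{10}$$

For $|r_0|\le M$ both functions are positive at large $r$. The form $A_0=c_0\,dr$, with $c_0=\pm\sqrt{\psi_0\Lambda_0}$, is closed. So (4) is the Schwarzschild metric with a shifted time, and (8) holds. For $r_0\neq0$ equation (3) gives

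$$\begin{gathered}\Phi=-2\ln\Big(1+\frac{r_0}{r}\Big),\qquad \Upsilon^{\mu\nu}=-2\eta^{\mu\nu}+\frac{2W^\mu W^\nu}{e^{-2\Phi}-1},\\ W=\Big(\sqrt{e^{-2\Phi}-1+\psi_0}\,,\ \pm\sqrt{\psi_0}\;n\Big).\end{gathered} \tag{11}$$

This pair is expandable and $\Upsilon$ is bounded, which proves the last sentence of the theorem. For $r_0=M$ we have $\Phi\simeq-2M/r$ and $\Upsilon\to\mathrm{diag}(0,2,2,2)$. Thus (11) completes the Newtonian limit of dos Santos to an exact solution.

For $0<r_0\le M$ the pair (11) is analytic, and hence Ricci flat, for all $r>0$. Take the lower sign. In the region $r<2M-r_0$ we have $g^{00}>0$, $g^{rr}>0$ and $g^{0r}<0$, so $r$ decreases along every future causal curve. The family (1) therefore contains black holes, contrary to a remark in dos Santos (2007).

### 4.2 Plane-Fronted Waves

Let $\Phi\neq0$ be constant and write $\eta=2dx^+dx^--dx^adx^a$, with $a=1,2$. For a function $\Sigma(x^+,x^a)$, put $\vartheta^a=dx^a+\partial_a\Sigma\,dx^+$ and $\Upsilon=2\vartheta^a\vartheta^a$. This tensor satisfies (1) and has trace $-4$. The line element is

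$$ds^2=2dx^+\,d\big(e^\Phi x^-+2\sinh(\Phi)\Sigma\big)-e^{-\Phi}dx^adx^a+F\,(dx^+)^2,$$

$$F=2\sinh(\Phi)\,(\partial_a\Sigma\,\partial_a\Sigma-2\partial_+\Sigma).$$

For any smooth $F(x^+,x^a)$, the last equation is a Hamilton–Jacobi equation and can be solved locally by characteristics. So every pp-wave is locally an exact exponential metric field. This includes the circularly polarized vacuum wave of any amplitude.

### 4.3 Rotating Bodies

The Kerr metric in Kerr–Schild form has $H=\mathcal H\,\ell\ell$ with $\ell$ null, so it satisfies (7) and (8). Here $H$ is traceless and nonzero, and (3) cannot hold. For zero spin this is the limit $r_0\to0$ of (11), in which $\Upsilon$ diverges. Section 6 shows that rotation is possible only in this limit.

## 5. Newtonian Order

### 5.1 A Positivity Argument

From now on we assume the hypotheses of the theorem. A superscript $(1)$ denotes the term of order $1/r$. By (6),

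$$k^{(1)}=\psi^{(1)}\delta-S^{(1)},\qquad H^{00(1)}+\psi^{(1)}=4M/r. \tag{12}$$

The right side of the Ricci equation is $O(r^{-4})$, so (i) applies to $k^{(1)}$ with $w=0$.

Suppose that $k^{(1)}$ is positive semidefinite. Then $k^{(1)}_{nn}=2\mathbf b\cdot n/r\ge0$ forces $\mathbf b=0$. Hence $k^{(1)}_{nn}=0$, and positivity gives $k^{(1)}_{nT}=0$, that is, $\beta=D\alpha$. So $k^{(1)}$ is tangential:

$$k^{(1)}=\frac2r(\alpha\gamma+DD\alpha). \tag{13}$$

### 5.2 The Traces 0 and −4

For the trace $0$ we have $h=e^{2\Phi}\delta$ and $k^{(1)}=4M\delta/r$. This is positive and not tangential, a contradiction.

For the trace $-4$ we have $H^{(1)}=-\Phi^{(1)}(\eta+\Upsilon_\infty)$, where $\Upsilon_\infty(n)$ is the limit of $\Upsilon$. One of its two eigenplanes is spacelike, with an orthonormal basis $E_1,E_2$. Thus

$$H^{(1)}=\frac{\zeta(n)}{r}\,(\eta+2E_1E_1+2E_2E_2)$$

for some function $\zeta$. This tensor is traceless, so (12) gives $H^{00(1)}=\psi^{(1)}=2M/r$ and $\zeta>0$.

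For a spatial unit covector $v$, equation (12) gives $k^{(1)}(v,v)=H^{(1)}(dt+v,\,dt-v)$. The bracket above acts as a rotation by $\pi$ in the plane of $E_1,E_2$. So this number is $\zeta/r$ times the product of two future null covectors, and it is nonnegative. Hence (13) holds.

The trace of (13) gives $\Delta\alpha+2\alpha=2M$, so $\alpha-M$ has degree one. Then $k^{(1)}=2M(\delta-nn)/r$ and $S^{(1)}=2M\,nn/r\ge0$. But some spatial unit covector $v$ annihilates both $E_1$ and $E_2$, and for it $S^{(1)}(v,v)=-\zeta/r<0$. So the trace $-4$ is also impossible.

### 5.3 The Trace −6

Now $H^{00}\psi\ge0$, so both terms in the second equation of (12) are nonnegative. Hence $k^{(1)}=\psi^{(1)}(\delta-ee)\ge0$ at each point. By (13), $e=\pm n$ wherever $\psi^{(1)}\ne0$, so $DD\alpha$ is proportional to $\gamma$. By (iii),

$$S^{(1)}=\frac{2\kappa}{r}nn,\qquad \Lambda^{(1)}=\frac{2\lambda}{r},\qquad \kappa=M-r_0\ge0,\qquad\lambda=M+r_0\ge0,$$

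for a constant $r_0$. It follows that $\Phi^{(1)}=-2r_0/r$. Since $\Upsilon$ is bounded and $H^{(1)}\neq0$, equation (3) shows that $r_0\ne0$.

If $r_0<M$, then $\psi/\psi_0\to1$, and $e=Sn/|Sn|$ is expandable and tends to $n$. We now prove the same for $r_0=M$.

In that case $\Lambda\simeq4M/r$ and $k=(|A|^2\delta-AA)/\Lambda$. Let $A$ have order $r^{-d}$, where $d>1$. The Ricci equation gives $\mathrm{Ric}(h)\simeq2M^2nn/r^4$, so $d\le3/2$.

If $d<3/2$, then (9) applies to the leading term of $k$, with $w=2d-2>0$. From $k_{nn}\ge0$ we get $\alpha\le0$. The integral of $\mathrm{tr}\,k_{TT}$ over the sphere is a positive multiple of $\oint\alpha$. But $\mathrm{tr}\,k_{TT}\ge\psi\ge0$, and the leading term of $\psi$ is not identically zero. This contradiction shows that $d=3/2$.

By (ii) the leading term of $A$ is closed, so it is $2\sqrt M\,r^{-3/2}(vn-2Dv)$ for some function $v(n)$. By Section 4.1, the tensor $k=M^2(\delta-nn)/r^2$ produces the required Ricci tensor. So (9), with $w=1$, applies to the difference of the two leading terms. With $G=|Dv|^2$ and $\Psi=G+v^2/2$, it gives $\alpha=-2G$, $\beta=-D\Psi$ and

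$$2DD\Psi=4\,Dv\,Dv-(v^2+8G-M^2)\gamma. \tag{14}$$

Take the trace and the divergence of (14), and use $\mathrm{div}\,DD\Psi=D(\Delta\Psi+\Psi)$. The result is $DG=-\Delta v\,Dv$. Hence $\mathrm{div}(G\,Dv)=0$, and

$$\oint G^2=-\oint v\,\mathrm{div}(G\,Dv)=0 .$$

So $v$ is constant, and (14) gives $v^2=M^2$. The fields $\psi=|A|^2/\Lambda$ and $e=\pm A/|A|$ then have the required behaviour.

## 6. Higher Orders

### 6.1 Linear Terms

We compare the solution with the example of Section 4.1 that has the same $M$ and $r_0$. Write

$$\psi=\psi_0(1+\sigma),\quad e=\sqrt{1-|\nu|^2}\,n+\nu,\quad U=U_0+\frac ur,\quad c=c_0(1+\chi), \tag{15}$$

with $\nu$ tangential. We use $\chi$ only when $r_0\ne-M$, and then choose the sign of $c_0$ to be that of $c$. These deviations are expandable and tend to zero.

Let $\psi_0$ have order $r^{-p}$ and $c_0$ have order $r^{-q}$. Then:

- $(p,q)=(1,1)$ for $|r_0|<M$;
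- $(p,q)=(2,3/2)$ for $r_0=M$;
- $(p,q)=(1,3/2)$ for $r_0=-M$.

A translation by $\mathbf a$ adds $M\mathbf a\cdot n$ to the coefficient of $1/r$ in $u$. We choose the origin so that this coefficient has no part of degree one.

We must show that $\sigma,\nu,u$ vanish to all orders. Suppose they do not. We say that a term $r^{-m'}$ in (15) has *exponent* $m'$, and we let $m>0$ be the smallest exponent that occurs. The subscripts 1 and 2 denote the coefficients of $r^{-m}$ and $r^{-2m}$.

For $r_0\ne-M$ we have $B=O(r^{-q-1-m})$, because $A_0$ is closed. For $r_0=-M$, fact (ii) and the identity

$$h(e,B)=c\;e\cdot\mathrm{curl}\,e\,/\sqrt h \tag{16}$$

give $B=O(r^{-2-m})$. In both cases the terms quadratic in $B$ do not contribute at exponents up to $2m$.

The subleading terms of the background raise exponents by at least one, and products of deviations begin at exponent $2m$. Therefore all terms of exponent less than $\min(2m,m+1)$ obey the same linear equations. We state these for the first term.

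**(a) Potential equation.** The function $u_1r^{-1-m}$ is harmonic. By the choice of origin, $u_1$ is zero or a harmonic of integer degree $m\ge2$.

**(b) Ricci equation.** The first deviation of $k$ is $\psi_0[\sigma_1(\delta-nn)-n\nu_1-\nu_1n]r^{-m}$. For $p=1$ the right side of the Ricci equation does not contribute. For $p=2$ it does, and Appendix B shows that its contribution is produced by adding $4Mu_1(\delta-nn)r^{-m-2}/(m+2)$ to $h$.

Apply (9) to what remains, with $w=m+p-1$. It gives $\alpha=0$ and $\nu_1=(m+p)\beta$, and $\beta$ is a conformal Killing vector. By (iii),

$$\nu_1=Dy+n\times D\tilde y,\qquad \sigma_1=-\frac{2y}{m+p}-\frac{4(p-1)u_1}{M(m+2)}. \tag{17}$$

**(c) Twist equation, for $r_0\ne-M$.** Put $d=m+q$. The first deviation of $A$ is proportional to $(\chi_1n+\nu_1)r^{-d}$. Its curl is

$$r^{-d-1}\big[-2\tilde y\,n+(d-1)D\tilde y-n\times D\big((d-1)y+\chi_1\big)\big],$$

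and this must be a gradient. Hence

$$\tilde y=0\ \text{ unless }\ m=2-q,\qquad \chi_1=-(m+q-1)y+\text{const}. \tag{18}$$

**(d) The relation (8).** For $|r_0|<M$ it gives $2\chi_1=(1-\kappa/\lambda)\sigma_1-2u_1/\lambda$. With (17) and (18) this becomes

$$\frac{u_1}{\lambda}=\Big(m-\frac{1-\kappa/\lambda}{m+1}\Big)y+\text{const}.$$

For $r_0=M$ it gives $2\chi_1=\sigma_1-u_1/M$, which becomes

$$(m+6)\,u_1/M=m(2m+5)\,y+\text{const}.$$

In both cases (a) forces $u_1$ and the constant to vanish. So for $r_0\ne-M$ only two first deviations are possible:

- the *resonant mode*, with $y\neq0$, $\tilde y=0$, $|r_0|<M$ and $m(m+1)=1-\kappa/\lambda$;
- the *rotating mode*, with $\tilde y\ne0$, $y=\sigma_1=\chi_1=0$ and $m=2-q$.

For $|r_0|<M$, this argument uses only the leading terms of the reference solution and the bound $B=O(r^{-3})$. So it also applies to the difference of any two solutions with the same $M$ and $r_0$.

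### 6.2 Quadratic Terms

Suppose that $m<1$ and $u_1=0$. Suppose also that, for a suitable axis, $\nu_1=a\,Dz$ (upper sign below) or $\nu_1=a\,n\times Dz$ (lower sign), with $a\ne0$. We suppress the factors of $a$.

By (a), $u_2=0$. At exponent $2m$, equation (9) holds with $w=2m+p-1$ and reads

$$|\nu_1|^2=-2w\alpha,\qquad \nu_2+\sigma_1\nu_1=(w+1)\beta-D\alpha,\qquad \sigma_2\gamma-\nu_1\nu_1=2\alpha\gamma+\mathcal L_\beta\gamma .$$

We have $|\nu_1|^2=\frac23(1-P)$, and the trace-free part of $\nu_1\nu_1$ is that of $\pm\frac13DDP$. So, up to terms of degree one, $\beta=\mp\frac16DP$ and

$$\sigma_2=\Big(\frac13-\frac2{3w}\Big)(1-P)\pm P,\qquad \nu_2+\sigma_1\nu_1=-\Big(\frac1{3w}\pm\frac{w+1}6\Big)DP. \tag{19}$$

Let $r_0\ne-M$. The curl of the term of exponent $2m$ in $A$ is the gradient of a harmonic function of degree $l=2m+q-1$, or is zero. For the two modes with $m<1$ we have $l<2$. So the part of degree two of this term is closed, which means

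$$D\big(\chi_2+\tfrac13P\big)=-(2m+q-1)(\nu_2+\chi_1\nu_1)\qquad\text{in degree two}. \tag{20}$$

### 6.3 The Case $0<|r_0|<M$

For the resonant mode, $m<2/3$, $w=2m$, $\sigma_1=-2z/(m+1)$ and $\chi_1=-mz$. Use $z\,Dz=DP/3$ and $z^2=(2P+1)/3$. By (19) and (20), the parts of degree two are

$$\sigma_2=\frac{2m+1}{3m}P,\qquad \chi_2=\frac{m(4m^2+5m-3)}{3(m+1)}P .$$

The relation (8) requires $2\chi_2+\chi_1^2=(1-\kappa/\lambda)\sigma_2-(\kappa/\lambda)\sigma_1^2$. With $\kappa/\lambda=1-m-m^2$, its part of degree two reduces to

$$8m^4+15m^3-11m^2-19m+7=0 .$$

The only possible rational roots in $(0,2/3)$ are $1/2$, $1/4$ and $1/8$. There the polynomial equals $-23/8$, $117/64$ and $287/64$. Since $m$ is rational, the resonant mode is excluded.

The rotating mode has $m=1$ and $\nu_1=a\,n\times Dz$. Appendix A constructs expandable fields $(\psi,e,c,U)$ with this first deviation. They satisfy (5) and (8) up to errors of exponent 3, which means errors $O(r^{-6})$ in (5) and relative errors $O(r^{-3})$ in (8).

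Consider the part of the leading errors that is axisymmetric, even under $\phi\to-\phi$, and of degree two. It vanishes in (5). In (8) it is a nonzero multiple of $a^2\mathcal RP$, where

$$\mathcal R=\frac{2r_0^2\,(13r_0^2+3Mr_0-30M^2)}{3(M^2-r_0^2)}. \tag{21}$$

Subtract these fields from the true solution. By Section 6.1, the difference has no term of exponent less than 3. At exponent 3 it obeys the linear equations with the errors as sources. These equations commute with rotations and reflections, so we may keep only the part just described.

In that part, (a) gives $u=0$, then (b) gives $\sigma=\nu=0$, and (c) gives $\chi=0$. The linearized relation (8) becomes $a^2\mathcal R=0$. But $\mathcal R<0$ for $0<|r_0|<M$. The rotating mode is excluded.

### 6.4 The Case $r_0=M$

Only the rotating mode is possible, with $m=1/2$ and $w=2$. In degree two, (19) and (20) give

$$\sigma_2=-P,\qquad \nu_2=\tfrac13DP,\qquad \chi_2=-\tfrac56P .$$

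The relation (8) requires $2\chi_2=\sigma_2$, which fails.

### 6.5 The Case $r_0=-M$

Here $c=A\cdot e$ is expandable and $\Lambda=c^2/\psi=o(1/r)$. By (8) and (10),

$$\Lambda=\Lambda_0-\frac{4(u+M\sigma)}r+O(r^{-2-m}),\qquad \Lambda_0=\frac{3M^2}{r^2}+O(r^{-3}). \tag{22}$$

Let $c$ have order $r^{-d}$. By (ii) and (16), $\mathrm{curl}\,A=O(r^{-d-1-m})$. Since $\mathrm{curl}\,A=\nabla c\times e+c\,\mathrm{curl}\,e$, the same bound holds for $\nabla c\times n$. So the terms of $c$, and hence of $\Lambda$, that lie less than $m$ orders beyond the leading term do not depend on $n$.

In particular, the leading term of $\Lambda$ does not depend on $n$. Neither does its term of order $r^{-1-m}$, because $\Lambda=o(1/r)$. Both statements are trivial if $c$ vanishes to all orders.

By (22), $u_1+M\sigma_1$ is therefore constant. Then (a) and (17) give $u_1=\sigma_1=y=0$, so $\tilde y\ne0$.

By (a) and (b), the terms of $u$ and $\sigma$ with exponent less than $\min(2m,m+1)$ have zero mean on the sphere. If $m>1/2$, the mean of $\Lambda$ begins with $3M^2/r^2$, so $d=3/2$. If $m\le1/2$, then (19) shows that $\sigma_2$ has the negative mean $\frac13-\frac1{3m}$. The mean of $\Lambda$ then begins with a positive multiple of $r^{-1-2m}$, so $d=1+m$.

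The leading term of (16) is a nonzero multiple of $\tilde y\,r^{-d-1-m}$. This has degree one, so (ii) gives $d+m=2$. Of the two alternatives above, only $m=1/2$ satisfies this.

For $m=1/2$, equation (19) gives $\sigma_2=-\frac13-\frac23P$ up to degree one. By (22), the leading term of $\Lambda$ then depends on $n$, a contradiction.

### 6.6 End of the Proof

In every case $\sigma$, $\nu$ and $u$ vanish to all orders. By (8), $c$ agrees to all orders with $c_0$ for one choice of sign. Since $r_0\ne0$, equation (3) shows that $(\Phi,\Upsilon)$ agrees to all orders with (11).

We now use the following theorem (Beig & Simon 1981; Kundu 1981). *A stationary, asymptotically flat vacuum solution of nonzero mass is determined near infinity, up to isometry, by its Geroch–Hansen multipole moments.*

These moments are computed from the Taylor series, at the point at infinity, of the conformally rescaled $h$ and of potentials built from $f$ and the twist (Hansen 1974). Our fields differ from those of Schwarzschild by terms that decay, with all derivatives, faster than any power of $r$. The Schwarzschild compactification is therefore smooth for them too, and gives the same Taylor series. So $g$ has the Schwarzschild moments and is isometric to Schwarzschild near infinity. ∎

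For the trace $-6$, the boundedness of $\Upsilon$ served only to exclude $r_0=0$. Suppose merely that $H=O(1/r)$ is expandable and has rank at most one, and that $r_0=0$. Then $\kappa=\lambda$ and there is no resonant mode. The Kerr metric in Kerr–Schild form realizes every rotating mode. By the last paragraph of Section 6.1, $H$ agrees to all orders with that of a Kerr metric, possibly of zero spin.

## 7. Conclusion

The agreement between exponential metric fields and GR extends from the first order to all orders for the Schwarzschild metric, including its horizon, and locally for pp-waves. Under the hypotheses of the theorem, it extends to no other stationary vacuum field. In particular, the deformation terms in the rotating example of dos Santos (2007) cannot be removed by another choice of $\Phi$ and $\Upsilon$. A stationary template of this kind with spin or a quadrupole moment must violate the vacuum equations.

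The isometry with Schwarzschild is exact, but the uniqueness of $(\Phi,\Upsilon)$ has been proved only to all orders in $1/r$. We have not treated time-dependent pairs in general, $M\le0$, or expansions with logarithms or irrational powers. Nor have we treated fields in which $\Phi$ tends to a nonzero constant, which is the setting of the Gordon problem of Liberati et al. (2018).

## Appendix A. Details of the Calculation for Rotating Bodies

### A.1 The Fields

Let $|r_0|<M$. Use coordinates $(\varrho,\theta,\phi)$, and put $V=\varrho^2-M^2$, $X=\varrho+\kappa$ and $f_0=(\varrho-M)/(\varrho+M)$. The static example has $r=X$. As in the slow-rotation expansion of Hartle & Thorne (1968), take

$$h=d\varrho^2+V\,d\Omega^2+P\Big(\frac{a_1}{\varrho^4}d\varrho^2+\frac{a_2}{\varrho^2}d\Omega^2\Big),\qquad a_1=-\tfrac43J^2,\quad a_2=MQ-\tfrac13J^2,$$

$$U=\tfrac12\ln f_0+\hat UP,\qquad \hat U=\frac Q{\varrho^3}-\frac{2J^2}{3\varrho^4},\qquad A=\frac{2J\sin^2\theta}{\varrho-M}\,d\phi+d\tau .$$

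Here $J$ and $Q$ are constants, with $Q$ of second order in $J$, and $\tau(\varrho,\theta)$ is free.

The twist equation holds exactly to first order in $J$, and $B\simeq-d(2Jz/\varrho^2)$. So $\frac12|B|^2\simeq4J^2(1+P)/\varrho^6$, which fixes the second term of $\hat U$. In the Ricci equation, the source of degree two has the components

$$\big(\tfrac{16}3J^2-12MQ\big)P,\qquad \big(2MQ-\tfrac43J^2\big)DP,\qquad \tfrac23J^2(DDP+2P\gamma),$$

each multiplied by $\varrho^{-6}$. Equation (B1) with $l=2$ reproduces them. Hence (5) holds up to spherically symmetric terms of order $\varrho^{-6}$ and smaller terms.

### A.2 Calculation of Components

Put $K=\psi/(1-\psi)$. Equations (7) and (8) become

$$\delta=h+K(h-ee),\qquad A=ce,\qquad c^2=\frac{K\Lambda}{1+K},\qquad \Lambda=f^{-2}-1-K, \tag{A1}$$

where $e$ is a unit form for $h$. The static value of $K$ is $K_0=X^2/V-1$. Reversing $t$ if necessary, we take $c_0>0$.

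Let $\delta$ be the flat metric whose polar coordinates are $X+\alpha P$, $\;\theta+\beta\,\partial_\theta P$ and $\phi+\phi_0$. Put

$$e=e_\varrho\,d\varrho+\varepsilon\,dP+b\sin^2\theta\,d\phi,\qquad K=K_0+\hat KP,\qquad c=c_0(1+\hat\chi P).$$

Here $e_\varrho$ is fixed by normalization, and the other new functions depend on $\varrho$ alone. The functions $b$ and $\phi_0$ are of first order in $J$, while $\alpha,\beta,\varepsilon,\hat K,\hat\chi$ are of second order.

Spherically symmetric terms of second order must also be added to the radius, to $K$ and to $c$. They are determined in turn by the $\varrho\varrho$ component of the first equation in (A1), by its angular trace, and by the third equation. They impose no condition, because $\tau$ absorbs any radial form $F(\varrho)\,d\varrho$. We omit them.

To first order, (A1) gives

$$c_0b=\frac{2J}{\varrho-M},\qquad X^2\phi_0'=-K_0b .$$

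At second order we use $\sin^2\theta=\frac23(1-P)$ and $P_{\theta\theta}-\cot\theta\,P_\theta=3\sin^2\theta$. The $\varrho\varrho$, trace-free angular, $\varrho\theta$ and angular trace components of the first equation in (A1) give, respectively,

$$\begin{gathered}2\alpha'=\frac{a_1}{\varrho^4}-\frac{2K_0b^2}{3X^2},\qquad 6X^2\beta=K_0b^2,\qquad K_0\varepsilon=-\alpha-X^2\beta',\\ V\hat K=2X\alpha-\tfrac43K_0b^2-(1+K_0)\frac{a_2}{\varrho^2}.\end{gathered} \tag{A2}$$

The coefficient of $P$ in $e_\varrho$ is $a_1/(2\varrho^4)+b^2/(3V)$. The equation $A=ce$ requires the coefficient of $P$ in $\tau$ to be $c_0\varepsilon$, and then

$$\hat\chi=\frac{(c_0\varepsilon)'}{c_0}-\frac{b^2}{3V}-\frac{a_1}{2\varrho^4}. \tag{A3}$$

These equations determine all the functions, with $\alpha$ and $\phi_0$ vanishing at infinity. The neglected terms cubic in $J$ have exponent at least 3 and are odd under $\phi\to-\phi$. Quartic terms have exponent at least 4. It remains to test the third equation in (A1), whose part of degree two is

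$$4f_0^{-2}\hat U=\Big(\frac{\Lambda_0}{K_0(1+K_0)}-1\Big)\hat K-2\Lambda_0\hat\chi. \tag{A4}$$

### A.3 Expansion at Infinity

Put $x=1/\varrho$ and $J=a\sqrt{\kappa\lambda}$, and keep two terms of each expansion. We have

$$K_0=2\kappa x(1+\bar Kx),\qquad \Lambda_0=2\lambda x(1+\bar\Lambda x),\qquad c_0=2\sqrt{\kappa\lambda}\,x(1+\bar cx),$$

$$\bar K=\frac{\kappa^2+M^2}{2\kappa},\qquad \bar\Lambda=\frac{7M^2-\kappa^2}{2\lambda},\qquad \bar c=\frac{\bar K+\bar\Lambda}2-\kappa .$$

Hence $b=a[1+(M-\bar c)x]$, so the first deviation is the rotating mode with amplitude $a$, up to the sign of $a$. Put $s=2M-\bar\Lambda$. Then $K_0b^2/X^2=2\kappa a^2x^3(1+sx)$, and (A2) and (A3) give

$$\alpha=\tfrac13\kappa a^2x^2\big[1+\tfrac23(s+\lambda)x\big],\qquad \beta=\tfrac13\kappa a^2x^3(1+sx),$$

$$\varepsilon=\tfrac13a^2x\big[1+\big(\tfrac53s+3\kappa-\tfrac13\lambda-\bar K\big)x\big],$$

$$\hat K=-2\kappa a^2x^3(1+Zx),\qquad Z=\tfrac{10}9s-\tfrac29\lambda+\tfrac73\kappa+\frac{a_2}{2\kappa a^2},$$

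$$\hat\chi=-a^2x^2(1+\bar\chi x),\qquad \bar\chi=\tfrac16(11s+22\kappa-2M-7\bar K).$$

At order $x^3$, equation (A4) holds when $Q=Ma^2$, and we make this choice. Using $\kappa+\lambda=2M$, we then find

$$Z=\frac\lambda6+\frac{7\kappa}3+\frac{M^2}{2\kappa}-\frac{5M^2}{3\lambda},\qquad 12\bar\chi=11\lambda+37\kappa-4M-\frac{7M^2}\kappa-\frac{33M^2}\lambda .$$

At order $x^4$, the right side of (A4) minus the left side is $a^2\mathcal Rx^4$, where

$$\mathcal R=2(\kappa-\lambda)Z+2\lambda(\bar\Lambda+\bar K+2\kappa+2\bar\chi)-16M^2+\tfrac83\kappa\lambda .$$

Substituting $\kappa=M-r_0$ and $\lambda=M+r_0$ gives

$$3\mathcal R=17M^2-6Mr_0-26r_0^2-M^2\,\frac{17M^2-6Mr_0+17r_0^2}{M^2-r_0^2},$$

which is (21). It vanishes at $r_0=0$, as the Kerr–Schild form of the Kerr metric requires.

The fields used in Section 6.3 are $\psi=K/(1+K)$, $e$ (normalized with $\delta$), $c$ and $U$, written in the Cartesian coordinates of $\delta$. This change of coordinates does not alter the leading terms of the errors.

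## Appendix B. Calculation of the Linearized Ricci Tensor

The perturbation $F\delta$ of $\delta$ has Ricci tensor $-\frac12(\nabla\nabla F+\delta\,\nabla^2F)$. For the perturbation $G\,nn$, the Gauss–Codazzi equations of the spheres give

$$R_{nn}=\frac{G_r}r-\frac{\Delta G}{2r^2},\qquad R_{nT}=\frac{DG}{2r^2},\qquad R_{TT}=-\frac{DDG}{2r^2}+\Big(\frac G{r^2}+\frac{G_r}{2r}\Big)\gamma .$$

Let $Y$ be a harmonic of degree $l$. Adding the two formulas, the perturbation $Yr^{-l-2}[a_1nn+a_2(\delta-nn)]$ has

$$\begin{gathered}r^{l+4}R_{nn}=\big[\tfrac12(l^2-l-4)a_1-(l+1)(l+2)a_2\big]Y,\\ r^{l+4}R_{nT}=\tfrac12\big[a_1+(l+2)a_2\big]DY,\qquad r^{l+4}R_{TT}=-\tfrac12a_1(DDY+lY\gamma).\end{gathered} \tag{B1}$$

Adding $Yr^{-l-1}$ to $U\simeq-M/r$ changes $2\,dU\,dU$ by a tensor with components $-4M(l+1)Y$, $\;2M\,DY$ and $0$, each multiplied by $r^{-l-4}$. By (B1), this is produced by $a_1=0$ and $a_2=4M/(l+2)$, as used in Section 6.1.
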